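# A short, computer-free proof of the stability threshold for bisections of random graphs and spin glasses

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dandi, Gamarnik and Zdeborová showed that random graphs and spin glasses have bisections in which almost every vertex is $h$-stable if $h<h^\star\approx0.3513$, and have none if $h>h^\star$. Their proof uses large deviations in the configuration model and assumes an inequality that is checked by computer. We give a short, unconditional proof. We work directly with a Gaussian matrix, prove the required second moment inequality by hand, and transfer the result to all sparse and dense models with one Lindeberg argument.

## 1. Introduction

### The theorem

Let $\mathcal B=\{\sigma\in\{\pm1\}^n:|\sum_i\sigma_i|\le1\}$ be the set of bisections. For a symmetric $n\times n$ matrix $X$, put
$$s_i(\sigma)=\sigma_i\sum_jX_{ij}\sigma_j,\qquad N_h(X)=\min_{\sigma\in\mathcal B}\#\{i:s_i(\sigma)<h\}.$$
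The vertex $i$ is *$h$-stable* if $s_i(\sigma)\ge h$, and $\sigma$ is $h$-stable if all vertices are.

Let $\phi$ and $\Phi$ be the standard normal density and distribution function. The threshold $h^\star\approx0.3513$ is the zero of the strictly decreasing function
$$w(h)=\max_{x\in\mathbb R}\Big[\log\big(2\Phi(x-h)\big)-\frac{x^2}2\Big].$$
This is the definition in [DGZ], after the substitution $x=-\sqrt2E$.

For $0<\eta\le1$, call a random symmetric matrix $X$ *$\eta$-admissible* if the entries $X_{ij}$, $i\le j$, are independent and, for some real $\mu$:

- **(A)** for $i<j$, we have $\mathbb EX_{ij}=\mu$, $\ |n\operatorname{Var}X_{ij}-1|\le\eta$ and $n\,\mathbb E|X_{ij}-\mu|^3\le\eta$;
- **(B)** $\mathbb E(X_{ii}-\mu)^2\le\eta^2$ for all $i$, and $|\mu|\le\eta$ if $n$ is odd.

We write "whp" for "with probability tending to $1$ as $n\to\infty$".

**Theorem.**

1. *For every $h<h^\star$ and $\varepsilon>0$ there is $\eta>0$ such that every sequence of $\eta$-admissible matrices satisfies $N_h(X)\le\varepsilon n$ whp.*
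2. *For every $h>h^\star$ there are $\varepsilon,\eta>0$ such that every sequence of $\eta$-admissible matrices satisfies $N_h(X)\ge\varepsilon n$ whp.*

This contains all three forms of the main result of [DGZ], their Theorems 1–3.

- **Sparse graphs** (their Theorem 1 and Corollary 1). Let $W$ be plus or minus the adjacency matrix of $\mathbb G(n,d/n)$. Then $W/\sqrt d$ is $d^{-1/2}$-admissible for large $n$. So the theorem applies to all large fixed $d$, and the $\varepsilon$ in part 2 does not depend on $d$.
- **Sparse weights** (their Theorem 2). Let the weights $W_{ij}$ have variance $\frac dn(1-\frac dn)$ and third absolute central moment at most $Cd/n$. Then $W/\sqrt d$ satisfies (A) with $\eta=Cd^{-1/2}$ for large $n$.
- **Dense weights** (their Theorem 3). Let the weights have variance $1$ and bounded third absolute central moment. Then $W/\sqrt n$ satisfies (A) with $\eta=O(n^{-1/2})$. This covers the Sherrington–Kirkpatrick (SK) model and, after scaling, $\mathbb G(n,1/2)$.

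Condition (B) makes explicit a convention of [DGZ], who subtract the mean from every entry on the grounds that this does not affect bisections. It holds if the diagonal is zero and $\mu\to0$. For even $n$ it also allows an arbitrary mean, if the diagonal entries are distributed like the others. Some such condition is necessary: with zero diagonal and even $n$, a mean $\mu$ shifts every $s_i$, and hence the threshold, by $-\mu$.

### Previous results

The value $h^\star$ was predicted by Treves and Amit [TA] and by Behrens, Arpino, Kivva and Zdeborová [BAKZ]. Ferber, Kwan, Narayanan, Sah and Sawhney [FKNSS] settled the case $h=0$ for $\mathbb G(n,1/2)$. The first moment in the Gaussian model was computed in [ADLO] for $h=0$, and by McKenna and Wu [MW] for general $h$. The first moment alone does not give existence.

I know of two proofs of the sharp threshold.

- Dandi, Gamarnik and Zdeborová [DGZ] extend the method of Gamarnik and Li [GL]. They compute two moments in the configuration model, using Poissonization, local large deviations and a multivariate optimization. Their theorem is conditional on a numerically checked statement about the second moment exponent (their Assumption 1).
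- Minzer, Sah and Sawhney [MSS] treat $\mathbb G(n,1/2)$, for which they prove more: no exceptional vertices are needed. They use degree enumeration, switchings, an isoperimetric theorem, and a computer-assisted analysis of the second moment exponent.

### What is new

The main new step is Lemma 1, a proof by elementary calculus of the second moment inequality for which both papers use a computer. Its only numerical input is the pair of table values $\phi(0.3)$ and $\Phi(0.3)$. The rest of the proof needs no configuration model, enumeration or large deviation theory.

The argument also sharpens the result for the SK model. For fixed $h<h^\star$, the expected number of unstable vertices in the best bisection is $O(\log n)$, in place of $o(n)$.

I do not treat the further results of [DGZ] on the energies of stable bisections, or the exception-free statement of [MSS].

The scheme of second moment, concentration of a deficit, and Lindeberg replacement follows [DGZ], and the concentration step goes back to Frieze [F]. I run the replacement from the Gaussian model to the sparse one, in the spirit of [C, DMS]. The representation (6) of Gaussian row sums is used in [RS, MW], and [MSS] remark that a Gaussian-type computation suffices when $o(n)$ exceptions are allowed. Log-concavity was used for this problem in [GL].

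We use two textbook inequalities [BLM, Theorems 5.6 and 3.1].

- **Gaussian concentration.** If $F$ is an $L$-Lipschitz function of independent standard normals, then $\mathbb P(|F-\mathbb EF|\ge u)\le2e^{-u^2/(2L^2)}$.
- **Efron–Stein.** If $F$ is $L$-Lipschitz in each of the independent variables $Y_e$ separately, then $\operatorname{Var}F\le L^2\sum_e\operatorname{Var}Y_e$.

Throughout, $Z,Z',Z_i,\xi,\xi_j$ denote independent standard normals, and $c,C$ denote positive absolute constants.

## 2. The constant $h^\star$

Put $\ell(x)=\log(2\Phi(x))$ and $m=\ell'=\phi/\Phi$. Then $\ell''(x)=-m(x)(x+m(x))$. Since $x+m(x)=\mathbb E[x-Z\mid Z\le x]$ and $1+\ell''(x)=\operatorname{Var}(Z\mid Z\le x)$ are positive,
$$-1<\ell''<0.$$

The function $2\ell-m^2$ is therefore increasing, and it is negative at $0$. From $\phi(0.3)=0.381\ldots$ and $\Phi(0.3)=0.617\ldots$ we get $0.6<m(0.3)<0.62$ and $2\ell(0.3)>0.4$, so it is positive at $0.3$. Let $t\in(0,0.3)$ be its zero, and put $a=m(t)$. Thus
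$$\ell(t)=a^2/2,\qquad \ell'(t)=a.$$
We have $a>m(0.3)>0.6$. Also $a^2=2\ell(t)\le2t\sqrt{2/\pi}<0.48$, so $a<0.7$. We will need only that
$$0<t<a,\qquad a^2\le\tfrac12,\qquad a+t\le1.\tag{1}$$

Taylor's formula for $\ell$ at $t$ gives, for all $x$,
$$ax-\frac{a^2}2-\frac{(x-a)^2}2\ \le\ \ell\big(x-(a-t)\big)\ \le\ ax-\frac{a^2}2.\tag{2}$$
The right side is at most $x^2/2$, and at $x=a$ all three expressions equal $x^2/2$. Hence $w(a-t)=0$, that is,
$$h^\star=a-t.$$

## 3. The second moment inequality

Let $\beta_1\ge\beta_2>0$ with $\beta_1+\beta_2=1$. These will be the fractions of vertices on which two bisections agree and disagree. Define
$$P_1(x)=\mathbb P\big(\sqrt{\beta_1}Z+\sqrt{\beta_2}\,|Z'|\le x\big),\qquad P_2(x)=\mathbb P\big(\sqrt{\beta_2}Z+\sqrt{\beta_1}\,|Z'|\le x\big).$$
The following lemma is the analogue, for a pair of bisections, of the upper bound in (2).

**Lemma 1.** *There are $\lambda_1,\lambda_2\in[0,2]$, depending on $\beta_1$, such that for all real $x_1,x_2$,*
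$$\sum_{j=1}^2\beta_j\log\frac{2P_j(x_j-h^\star)}{\beta_j}\ \le\ \sum_{j=1}^2\Big(\lambda_jx_j-\frac{\lambda_j^2}2\Big).$$

The idea is to replace $\log P_1$ and $\log P_2$ by tangent lines, at two points chosen so that the sum of the two probabilities is explicit. Their unknown ratio then produces a relative entropy, which absorbs the remaining terms.

*Proof.* **Step 1: tangent lines.** Put $k=\sqrt{\beta_2/\beta_1}\in(0,1]$ and $U=\sqrt{\beta_1}Z+\sqrt{\beta_2}Z'$. We have $P_1(x)=2\,\mathbb P(U\le x,\ Z'\ge0)$. Given $U=x$, the variable $Z'$ has law $N(\sqrt{\beta_2}\,x,\beta_1)$. This and the same computation for $P_2$ give the skew-normal densities
$$P_1'(x)=2\phi(x)\Phi(kx),\qquad P_2'(x)=2\phi(x)\Phi(x/k).$$
They are log-concave. Hence $P_j(x)/P_j'(x)=\int_0^\infty P_j'(x-u)/P_j'(x)\,du$ is nondecreasing, which says that $\log P_j$ is concave. Moreover,
$$P_1(x)+P_2(kx)=2\Phi(x)\Phi(kx),$$
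since the two sides have the same derivative and vanish at $-\infty$. This identity is due to Owen [O].

Take $t_1=t$ and $t_2=kt$, and define
$$\pi_j=\frac{P_j(t_j)}{2\Phi(t)\Phi(kt)},\qquad r_j=\frac{\beta_j}{\pi_j},\qquad \lambda_j=\beta_j\frac{P_j'(t_j)}{P_j(t_j)}=r_j\,m(t_j).$$
By Owen's identity, $\pi_1+\pi_2=1$. Let $D=\sum_j\beta_j\log r_j$ be the relative entropy of $\beta$ with respect to $\pi$. The tangent lines to $\log P_j$ at $t_j$ give
$$\sum_j\beta_j\log\frac{2P_j(x_j-h^\star)}{\beta_j}\le\ell(t_1)+\ell(t_2)-D+\sum_j\lambda_j(x_j-h^\star-t_j).$$
So the inequality of the lemma follows if we show that
$$Q_1+Q_2\le D,\qquad\text{where } Q_j=\ell(t_j)-\lambda_j(h^\star+t_j)+\frac{\lambda_j^2}2.$$
We have $\lambda_1=ar_1$. Write $\lambda_2=av$. Using $h^\star=a-t$, we find
$$Q_1=\frac{a^2}2(1-r_1)^2,\qquad Q_2=\ell(kt)-\frac{a^2}2+at(1-k)v+\frac{a^2}2(1-v)^2.\tag{3}$$

**Step 2: bounds on the parameters.** We claim that
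$$\pi_2\le\tfrac12,\qquad 0<r_2\le v\le1.\tag{4}$$
In particular $r_1\le2$, so both $\lambda_j$ lie in $[0,2]$.

Put $b=t/\sqrt{\beta_1}=kt/\sqrt{\beta_2}$. Then
$$P_2(kt)=\mathbb P(Z+|Z'|/k\le b)\le\mathbb P(Z+k|Z'|\le b)=P_1(t),$$
so $\pi_2\le\frac12$. Since $m$ is decreasing, $v=r_2\,m(kt)/m(t)\ge r_2$.

It remains to prove $v\le1$. By $e^u\ge1+u$,
$$\frac{\phi(kx)}{\phi(kt)}\ge\frac{\phi(x)}{\phi(t)}\Big(1+\frac{1-k^2}2(x^2-t^2)\Big).$$
The functions $2\phi\Phi$ and $2x^2\phi\Phi$ have antiderivatives $\Phi^2$ and $\Phi^2-2x\phi\Phi-\phi^2$. Hence, by (1),
$$\int_{-\infty}^t(x^2-t^2)\,2\phi(x)\Phi(x)\,dx=\Phi(t)^2\big(1-(a+t)^2\big)\ge0.$$
The last two displays give
$$P_2(kt)=k\int_{-\infty}^t2\phi(kx)\Phi(x)\,dx\ \ge\ k\,\frac{\phi(kt)}{\phi(t)}\,\Phi(t)^2=\frac k{2a}P_2'(kt).$$
Therefore $v\le2\beta_2/k=2k/(1+k^2)\le1$.

**Step 3: proof that $Q_1+Q_2\le D$.** The function $u\mapsto u\log\frac u{\pi_2}+(1-u)\log\frac{1-u}{\pi_1}$ equals $D$ at $u=\beta_2$. It vanishes together with its derivative at $u=\pi_2$. By (4) we have $\beta_2\le\pi_2\le\frac12$, so its second derivative $1/(u(1-u))$ is at least $1/(\pi_1\pi_2)$ between these two points. Thus
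$$D\ge\frac{(\pi_2-\beta_2)^2}{2\pi_1\pi_2}=\frac{\pi_1}2(1-r_1)^2+\frac{\pi_2}2(1-r_2)^2.$$
By (1) and (4),
$$\pi_1\ge\tfrac12\ge a^2,\qquad \pi_2=\frac{k^2\beta_1}{r_2}\ge\frac{k^2a^2}v,\qquad 1-r_2\ge1-v\ge0.$$
Consequently
$$D\ge Q_1+\frac{a^2}2\cdot\frac{k^2}v(1-v)^2.\tag{5}$$
Since $v+k^2/v\ge2k$, we have $(1-v)(1-k^2/v)\le(1-k)^2$. So (3) and (5) give
$$Q_1+Q_2-D\le\ell(kt)-\frac{a^2}2+v\cdot at(1-k)+(1-v)\cdot\frac{a^2}2(1-k)^2.$$
The right side is affine in $v$, so it suffices to show that it is nonpositive at $v=1$ and at $v=0$.

- At $v=1$ it equals $\ell(kt)-\ell(t)-\ell'(t)(kt-t)$. This is nonpositive because $\ell$ is concave.
- At $v=0$ it equals $g(k)=\ell(kt)-\frac{a^2}2+\frac{a^2}2(1-k)^2$. Here $g(0)=g(1)=0$ and $g''\ge a^2-t^2>0$, so $g\le0$ on $[0,1]$. ∎

## 4. The Gaussian model

Let $G=(\Gamma+\Gamma^{\mathsf T})/\sqrt{2n}$, where $n\ge2$ and $\Gamma$ is an $n\times n$ matrix of independent standard normals. In this section stability refers to $G$.

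**Proposition 2.**

1. *If $h<h^\star$, then $\mathbb EN_h(G)\le C\log n/(h^\star-h)^2$.*
2. *If $h>h^\star$, there is $\varepsilon_0>0$ such that $\mathbb EN_h(G)\ge\varepsilon_0n$ for all large $n$.*

For fixed $\sigma\in\{\pm1\}^n$, the matrix $(\sigma_i\sigma_jG_{ij})$ has the same law as $G$. In computing probabilities we may therefore take $\sigma=(1,\dots,1)$.

For $A\subseteq[n]$, the sums $\sum_{l\in A}G_{il}$, $i\in A$, have covariances $(|A|\delta_{ii'}+1)/n$. Hence
$$\Big(\sum_{l\in A}G_{il}\Big)_{i\in A}\ \overset d=\ \Big(\frac\xi{\sqrt n}-\sqrt{\frac{|A|}n}\,Z_i\Big)_{i\in A}.\tag{6}$$

### One bisection

By (6) with $A=[n]$ and the upper bound in (2), the probability that $p$ given vertices are all $h$-stable for $\sigma$ is
$$\mathbb E\,\Phi\Big(\frac\xi{\sqrt n}-h\Big)^p\le2^{-p}\exp\Big(\frac{a^2p^2}{2n}-\frac{a^2p}2-ap(h-h^\star)\Big)\le2^{-p}e^{-ap(h-h^\star)}.\tag{7}$$
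The lower bound in (2) gives
$$\mathbb P(\sigma\text{ is }h^\star\text{-stable})=2^{-n}\,\mathbb E\,e^{n\ell(\xi/\sqrt n-h^\star)}\ge\frac{2^{-n}}{\sqrt{2\pi}}\int_{\mathbb R} e^{-(u-a\sqrt n)^2}du=\frac{2^{-n}}{\sqrt2}.\tag{8}$$

*Proof of Proposition 2, part 2.* Put $p=n-\lfloor\varepsilon n\rfloor$. By (7) and a union bound over bisections and sets of $p$ vertices,
$$\mathbb P\big(N_h(G)\le\varepsilon n\big)\le\binom np2^{n-p}e^{-ap(h-h^\star)}.$$
For small fixed $\varepsilon>0$ this tends to $0$. Take $\varepsilon_0=\varepsilon/2$. ∎

### Two bisections

**Lemma 3.** *If $\sigma,\tau\in\{\pm1\}^n$ differ in exactly $q$ coordinates, then*
$$\mathbb P(\sigma\text{ and }\tau\text{ are }h^\star\text{-stable})\le C\sqrt n\;2^{-n}\binom nq^{-1}.$$

*Proof.* Replacing $\tau$ by $-\tau$ if necessary, assume $q\le n/2$. The case $q=0$ follows from (7), so assume $q\ge1$. Take $\sigma=(1,\dots,1)$. Let $A_1=\{i:\tau_i=1\}$ and $A_2=\{i:\tau_i=-1\}$, and put $n_j=|A_j|=\beta_jn$.

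Let $x_i$ be the sum of row $i$ of $G$ over the part containing $i$, and let $y_i$ be its sum over the other part. Then $s_i(\sigma)=x_i+y_i$ and $s_i(\tau)=x_i-y_i$. So the event $\mathcal E$ in the lemma says that $|y_i|\le x_i-h^\star$ for all $i$.

The vectors $x_{A_1}$, $x_{A_2}$ and $y$ depend on different blocks of $G$, so they are independent. By (6), we may write $\mathcal E$ as
$$\sqrt{\beta_j}\,Z_i+|y_i|\le\frac{\xi_j}{\sqrt n}-h^\star\qquad(i\in A_j,\ j=1,2),\tag{9}$$
with $y$ independent of the $Z_i$ and $\xi_j$.

The coordinates of $y_{A_1}$ are independent $N(0,\beta_2)$, and those of $y_{A_2}$ are independent $N(0,\beta_1)$. All covariances between the two groups equal $1/n$. We remove this dependence by adding a little noise. Put
$$\bar y=\frac1{n_1}\sum_{i\in A_1}y_i=\frac1{n_1}\sum_{i\in A_2}y_i.$$
The vector $(y_i-\bar y)_{i\in A_1}$ has covariances $\beta_2(\delta_{ii'}-1/n_1)$. It is uncorrelated with $y_{A_2}$, and hence independent of it. Let $\zeta\sim N(0,\beta_2/n_1)$ be independent of everything else. Then, given $y_{A_2}$, the variables $y_i+\zeta$, $i\in A_1$, are independent $N(\bar y,\beta_2)$.

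On $\mathcal E\cap\{|\zeta|\le1/n\}$, the inequalities (9) hold for $j=2$, and
$$\sqrt{\beta_1}\,Z_i+|y_i+\zeta|\le\frac{\xi_1}{\sqrt n}+\frac1n-h^\star\qquad(i\in A_1).\tag{10}$$
Condition on $\xi_1$, $\xi_2$, $y_{A_2}$ and $(Z_i)_{i\in A_2}$. Among normal laws of a given variance, the centered one gives the most mass to a symmetric interval. So (10) has conditional probability at most $P_1(\xi_1/\sqrt n+1/n-h^\star)^{n_1}$. Now integrate over $y_{A_2}$ and $(Z_i)_{i\in A_2}$, and apply Lemma 1:
$$\begin{aligned}
\mathbb P(\mathcal E)\,\mathbb P\big(|\zeta|\le\tfrac1n\big)
&\le\mathbb E\Big[P_1\Big(\frac{\xi_1}{\sqrt n}+\frac1n-h^\star\Big)^{n_1}P_2\Big(\frac{\xi_2}{\sqrt n}-h^\star\Big)^{n_2}\Big]\\
&\le2^{-n}\beta_1^{n_1}\beta_2^{n_2}\,e^{\lambda_1}\prod_{j=1}^2\mathbb E\,e^{\lambda_j\sqrt n\,\xi_j-n\lambda_j^2/2}\\
&=2^{-n}\beta_1^{n_1}\beta_2^{n_2}\,e^{\lambda_1}.
\end{aligned}$$
Since $\operatorname{Var}\zeta\le1/n$, we have $\mathbb P(|\zeta|\le1/n)\ge c/\sqrt n$. Finally $\lambda_1\le2$, and $\binom nq\beta_1^{n_1}\beta_2^{n_2}\le1$ by the binomial theorem. ∎

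*Proof of Proposition 2, part 1.* Let $S$ be the number of $h^\star$-stable bisections. By (8), and by Lemma 3 summed over $\tau$,
$$\mathbb ES\ge\frac{|\mathcal B|\,2^{-n}}{\sqrt2},\qquad \mathbb ES^2\le C(n+1)\sqrt n\,|\mathcal B|\,2^{-n}.$$
Since $|\mathcal B|\ge c\,2^n/\sqrt n$, the Cauchy–Schwarz inequality gives
$$\mathbb P(S>0)\ge\frac{(\mathbb ES)^2}{\mathbb ES^2}\ge cn^{-2}.$$

Consider the deficit
$$\Delta=\min_{\sigma\in\mathcal B}\Big(\sum_i\big(h^\star-s_i(\sigma)\big)_+^2\Big)^{1/2}.$$
It is a $\sqrt2$-Lipschitz function of $\Gamma$, because
$$\|(G-G')\sigma\|_2\le\sqrt n\,\|G-G'\|_F\le\sqrt2\,\|\Gamma-\Gamma'\|_F.$$
It vanishes when $S>0$. So Gaussian concentration gives $cn^{-2}\le2e^{-(\mathbb E\Delta)^2/4}$ and $\operatorname{Var}\Delta\le C$. Hence $\mathbb E\Delta^2\le C\log n$.

Each vertex with $s_i(\sigma)<h$ contributes at least $(h^\star-h)^2$ to the sum defining $\Delta$. Therefore $N_h(G)\le\Delta^2/(h^\star-h)^2$. ∎

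*Remark.* Deleting the diagonal of $G$ gives the SK model. This changes $\Delta$ by at most $(\sum_iG_{ii}^2)^{1/2}$, which has mean square $2$. So the bound $\mathbb EN_h\le C\log n/(h^\star-h)^2$ also holds for the SK model.

## 5. Proof of the theorem

**Lemma 4.** *For all $h_1<h_2$ and $\delta>0$ there is $\eta>0$ such that every sequence of $\eta$-admissible matrices satisfies, whp,*
$$N_{h_1}(X)\le\mathbb EN_{h_2}(G)+\delta n,\qquad N_{h_2}(X)\ge\mathbb EN_{h_1}(G)-\delta n.$$

*Proof.* Fix a smooth $f:\mathbb R\to[0,1]$ that equals $1$ on $(-\infty,h_1]$ and $0$ on $[h_2,\infty)$. Put
$$V_\sigma(X)=\sum_if(s_i(\sigma)),\qquad M(X)=\min_{\sigma\in\mathcal B}V_\sigma(X).$$
Then $N_{h_1}\le M\le N_{h_2}$. The function $M$ is $2\|f'\|_\infty$-Lipschitz in each entry, and $\sum_{i\le j}\operatorname{Var}X_{ij}\le2n$. So Efron–Stein gives $\operatorname{Var}M(X)=O(n)$. By Chebyshev's inequality, it suffices to show that
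$$|\mathbb EM(X)-\mathbb EM(G)|\le\delta n/2\tag{11}$$
for large $n$. Note that $G$ is itself $\eta$-admissible for large $n$.

*Centering.* Let $X^\circ$ have zero diagonal and off-diagonal entries $X_{ij}-\mu$. The values of $s_i(\sigma)$ for $X$ and for $X^\circ$ differ by
$$X_{ii}-\mu+\mu\,\sigma_i\sum_j\sigma_j.$$
By (B), this is at most $|X_{ii}-\mu|+\eta$ in absolute value, for every bisection. Hence
$$\mathbb E|M(X)-M(X^\circ)|\le2\|f'\|_\infty\eta n.$$
The same holds for $G$ and $G^\circ$.

*Smoothing.* For $\rho>0$ put $L=-\rho^{-1}\log\sum_{\sigma\in\mathcal B}e^{-\rho V_\sigma}$. Then $0\le M-L\le n/\rho$.

Let primes denote derivatives in one off-diagonal entry $X_{ij}=X_{ji}$. Let $\langle\cdot\rangle$ denote the average over $\sigma\in\mathcal B$ with weights proportional to $e^{-\rho V_\sigma}$, and put $Y=V'-\langle V'\rangle$. Then
$$L'=\langle V'\rangle,\qquad L''=\langle V''\rangle-\rho\langle Y^2\rangle,\qquad L'''=\langle V'''\rangle-3\rho\langle YV''\rangle+\rho^2\langle Y^3\rangle.$$
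The entry occurs in only two terms of $V_\sigma$, each time with coefficient $\pm1$. So these three derivatives are bounded by a constant $K=K(f,\rho)$.

*Replacement.* Replace the entries of $X^\circ$ by those of an independent $G^\circ$, one symmetric pair at a time. At each step, expand $L$ to second order about the value $0$ of that entry. The Taylor coefficients are independent of both versions of the entry. By (A), both versions have mean $0$ and third absolute moment at most $\eta/n$, and their variances differ by at most $2\eta/n$. So each step changes $\mathbb EL$ by at most
$$\frac K2\cdot\frac{2\eta}n+\frac K6\cdot\frac{2\eta}n\le\frac{2K\eta}n.$$

There are fewer than $n^2/2$ steps. Adding the errors from centering, smoothing and replacement gives
$$|\mathbb EM(X)-\mathbb EM(G)|\le\big(4\|f'\|_\infty\eta+\rho^{-1}+K\eta\big)n.$$
Taking $\rho=4/\delta$ and then $\eta$ small proves (11). ∎

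*Proof of the Theorem.* Let $h<h^\star$ and $\varepsilon>0$. Apply Lemma 4 with $h_1=h$, $h_2=(h+h^\star)/2$ and $\delta=\varepsilon/2$. By Proposition 2, whp
$$N_h(X)\le O(\log n)+\varepsilon n/2\le\varepsilon n.$$

Now let $h>h^\star$. Put $h_1=(h+h^\star)/2$ and $h_2=h$, and let $\varepsilon_0$ be the constant that Proposition 2 gives for $h_1$. Lemma 4 with $\delta=\varepsilon_0/2$ shows that $N_h(X)\ge\varepsilon_0n/2$ whp. ∎
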